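\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Lehmer's problem over function fields]{A counterexample to the dynamical Lehmer conjecture over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


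\begin{abstract}
Let $K$ be a global field and let $\varphi$ be an endomorphism of $\PP^N$ of degree at least $2$ over $K$. The dynamical form of Lehmer's problem asks whether every non-preperiodic point of degree $D$ has canonical height at least $\kappa/D$, with $\kappa>0$ independent of the point. We show that the answer is negative over every global function field and in every dimension $N\geq 2$. For the map $(x,y)\mapsto(x^q-x,\,y^q+tx)$ over $\FF_q(t)$ we determine the true order of magnitude: the least positive canonical height of a point of degree at most $D$ is comparable to $(\log D/D)^2$. The example is not isolated. In a natural class of skew products, we prove that Lehmer's inequality holds if and only if the map is isotrivial. The proofs rest on Diophantine approximation in the division ring of Laurent series in the inverse of Frobenius. In an appendix we show that the dynamical analogue of Lang's height conjecture also fails for endomorphisms of $\PP^2$ over $k(t)$, for suitable constant fields $k$ of characteristic $p$.
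\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}

Fix a prime $p$ and a power $q$ of $p$. By a {\em function field} we mean the field $K$ of rational functions on a geometrically integral curve over a perfect field $k_0$ of characteristic $p$. It is {\em global} if $k_0$ is finite. We write $k$ for the algebraic closure of $k_0$ in $\Kbar$, and $D(P)=[K(P):K]$ for the degree of a point $P\in\PP^N(\Kbar)$.

If $L/K$ is finite and $P=(z_0:\cdots:z_N)\in\PP^N(L)$, the Weil height of $P$ is
\[
h(P)=\frac{1}{[L:K]}\sum_w \deg(w)\,\max_i\bigl(-\operatorname{ord}_w z_i\bigr),
\]
where $w$ runs over the places of $L$ and degrees are taken over $k_0$. It is unchanged if $K/k_0$ is replaced by $Kk/k$. For $z\in\Kbar$ put $h(z)=h(z:1)$. Then
\begin{equation}
\label{eq:H1}
h(z+z')\leq h(z)+h(z'),\qquad h(Q(z))=\deg(Q)\,h(z)
\end{equation}
for all $z,z'\in\Kbar$ and all nonzero $Q\in k[T]$. The height vanishes on $\PP^N(k)$, and
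\begin{equation}
\label{eq:H2}
h(P)\ \geq\ \frac{1}{[Kk(P):Kk]}\ \geq\ \frac{1}{D(P)}\qquad\text{if }P\notin\PP^N(k).
\end{equation}

\subsection{Lehmer's problem for canonical heights}

Let $\varphi:\PP^N\to\PP^N$ be a morphism of degree $d\geq2$ over $K$. Its canonical height \cite{CS} is
\[
\hhat_\varphi(P)=\lim_{n\to\infty}d^{-n}h(\varphi^n(P)).
\]
This is the only function which differs from $h$ by a bounded amount and satisfies $\hhat_\varphi\circ\varphi=d\,\hhat_\varphi$. When $K$ is global, it vanishes exactly at the preperiodic points. We call $\varphi$ {\em isotrivial} if it is conjugate under $\PGL_{N+1}(\Kbar)$ to a morphism defined over $k$.

For non-isotrivial maps of $\PP^1$, Baker \cite{Baker}, extending work of Benedetto \cite{Benedetto}, proved that only finitely many $K$-rational points have sufficiently small canonical height. In particular, the positive canonical heights of $K$-rational points are bounded away from zero. He asked how this gap depends on $K$ and $\varphi$, and what happens in higher dimensions. Qualitative answers to the second question were given by Chatzidakis and Hrushovski \cite{CH} and, in characteristic zero, by Gauthier and Vigny \cite{GV} and Y.~Zhang \cite{Zhang}.

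There is a standard guess for the dependence on the field. We say that $\varphi$ {\em satisfies Lehmer's inequality} if there is a $\kappa>0$ such that
\begin{equation}
\label{eq:Lehmer}
\hhat_\varphi(P)\geq\frac{\kappa}{D(P)}\qquad\text{for all }P\in\PP^N(\Kbar)\text{ with }\hhat_\varphi(P)>0.
\end{equation}
The {\em dynamical Lehmer conjecture} asserts that every $\varphi$ does; see \cite{Silverman}, Conjecture 3.25, and \cite{Trends}, Conjecture 15.2. It is usually stated over number fields, where it contains Lehmer's original problem. There the results of Habegger and Schmidt \cite{HS} and Mello \cite{Mello} give the lower bounds $\kappa D^{-2}$ and $D^{-1-o(1)}$ for certain polynomials which lift Frobenius. Over function fields, (\ref{eq:Lehmer}) holds for isotrivial maps by (\ref{eq:H2}). Denis \cite{Denis} conjectured it for Drinfeld modules, and proved it up to logarithmic factors for separable points of the Carlitz module.

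Our main result is that the conjecture is false over global function fields. Polynomial maps of $\Aff^N$ will be identified with their extensions to $\PP^N$.

\begin{theorem}
\label{maintheorem}
Let $K=\FF_q(t)$, and let $\varphi:\PP^2\to\PP^2$ be the morphism of degree $q$ given by
\[
\varphi(x,y)=(x^q-x,\ y^q+tx).
\]
\begin{itemize}
\item[(a)] Let $M\geq0$, and let $\xi$ generate a normal basis of $\FF_{q^{M+1}}$ over $\FF_q$. Then there is an $\eta\in\Kbar$ of degree at most $q^M$ over $\FF_{q^{M+1}}(t)$ such that
\[
\hhat_\varphi(\xi,\eta)=q^{-2M-1}.
\]
\item[(b)] Let $\varepsilon(D)$ be the least canonical height of a non-preperiodic point of $\PP^2(\Kbar)$ of degree at most $D$. Then for all $D\geq1$,
\[
\frac{1}{16q}\cdot\frac{(\log_qD)^2}{D^2}\ \leq\ \varepsilon(D)\ \leq\ q\cdot\frac{(2+\log_qD)^2}{D^2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
$\left.\right.$

(i) Besides (\ref{eq:Lehmer}), the theorem rules out a bound of Dobrowolski type, and indeed any bound $\kappa D^{-\alpha}$ with $\alpha<2$.

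(ii) The theorem does not decide the conjecture over number fields, over function fields of characteristic zero, or on $\PP^1$. The construction needs Frobenius, and it needs a second coordinate on which the map has constant coefficients.

(iii) The orbit of each point in (a) lies in finitely many vertical lines. If $k_0$ contains an element transcendental over $\FF_p$, the same map has points of degree $D$ and height $O(D^{-2})$ whose orbits are Zariski dense; see Appendix~\ref{AppendixLang}.
\end{remark}

The inseparability of $\varphi$ is not the cause of the failure, and the offending points cannot be confined to a proper subvariety:

\begin{cor}
\label{maincor}
Let $K$ be any global function field and let $N\geq2$. There are a morphism $\psi:\PP^N\to\PP^N$ of degree $p^2$ over $K$ which is \'etale on $\Aff^N$, a constant $C$, and a Zariski dense set of points $P\in\PP^N(\Kbar)$ with
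\[
0<\hhat_\psi(P)\leq C\left(\frac{\log 2D(P)}{D(P)}\right)^2 .
\]
In particular, $\psi$ does not satisfy Lehmer's inequality.
\end{cor}

\begin{proof}
Take $q=p$ and any nonconstant $t\in K$. Passing from $\FF_p(t)$ to $K$ multiplies heights by $h(t)$ and does not increase degrees. Extend $\varphi$ to $\Aff^N$ by raising the remaining coordinates to the $p$-th power, and put $\psi=\varphi^2+\varphi+\operatorname{id}$. The leading part of $\psi$ is the $p^2$-power map, so $\psi$ is a morphism of $\PP^N$. The Jacobian matrix $J$ of $\varphi$ is independent of the point and satisfies $J^2+J=0$, so the Jacobian matrix of $\psi$ is the identity. Since $\varphi$ is additive, it commutes with $\psi$. Hence $\hhat_\varphi\circ\psi=p^2\hhat_\varphi$, and so $\hhat_\psi=\hhat_\varphi$.

For each $M$ take $(\xi,\eta)$ as in Theorem~\ref{maintheorem}(a), and consider the points $P=(\xi,\eta+b_2,b_3,\ldots,b_N)$ with $b_i\in\FF_{p^{M+1}}$. Changing the $b_i$ translates each iterate of $P$ under $\varphi$ by a constant vector, so $\hhat_\psi(P)=h(t)p^{-2M-1}$. Also $D(P)\leq(M+1)p^M$, which gives $\log(2D(P))/D(P)\geq p^{-M}\log2$. This proves the inequality. A polynomial vanishing at all of these points vanishes on the hyperplane $x=\xi$ as soon as $p^{M+1}$ exceeds its degree, and is therefore zero. Finally, the degrees of the points are unbounded by Northcott's theorem.
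\end{proof}

We know of no earlier example of a morphism of projective space over a global field for which (\ref{eq:Lehmer}) fails. The nearest result is that of Ghioca \cite{Ghioca}, who showed that a {\em local} form of Denis's conjecture, concerning a single place, is false. Frobenius is also a known source of counterexamples to other statements in arithmetic dynamics; for the dynamical Mordell--Lang problem see \cite{XY}, \S5.

\medskip

Theorem~\ref{maintheorem} illustrates the typical behavior of a whole class of maps. By a {\em Frobenius skew product} over $K$ we mean a map
\begin{equation}
\label{eq:skew}
\varphi(x,y)=\bigl(g(x),\ y^q+a(x)\bigr),
\end{equation}
where $g\in k_0[x]$ has degree $q$ and nonzero derivative, and $a\in K[x]$ has degree at most $q$. Every such map is a morphism of $\PP^2$ of degree $q$. In \S\ref{IsotrivialitySection} we prove:

\begin{theorem}
\label{IsotrivialityTheorem}
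A Frobenius skew product $\varphi$ over a function field satisfies Lehmer's inequality if and only if it is isotrivial. If it is not isotrivial, then there are $\delta>0$ and points $P_n$ of positive canonical height with $D(P_n)^{1+\delta}\,\hhat_\varphi(P_n)\to0$.
\end{theorem}

\subsection{Twisted Laurent series and approximation}
\label{ToolsSection}

Let $R=k\{\tau\}$ be Ore's ring of twisted polynomials \cite{Ore}, in which $\tau c=c^q\tau$ for $c\in k$. It acts on $\Kbar$, with $\tau z=z^q$. Let $\DD=k((\tau^{-1}))$ be the division ring of series
\[
\theta=\sum_{n\leq m}\tau^nc_n\qquad(c_n\in k).
\]
Put $|\theta|=q^m$ if $c_m\neq0$, and $|0|=0$. This is a multiplicative absolute value for which $\DD$ is complete. For nonzero $Q\in R$, the number $|Q|$ is the degree of the additive polynomial $z\mapsto Q(z)$. We write $\theta=[\theta]+\{\theta\}$, with $[\theta]\in R$ and $|\{\theta\}|<1$. The pair $R\subset\DD$ plays the role of $\ZZ\subset\mathbb{R}$.

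Our first tool expresses the canonical height on a vertical line as a distance.

\begin{theorem}
\label{DistanceTheorem}
Let $E$ be the completion of the additive group $\Kbar/k$ for the metric $h(z-z')$. The action of $R$ extends to make $E$ a left vector space over $\DD$, and $h(\theta z)=|\theta|\,h(z)$ for all $\theta\in\DD$ and $z\in E$. If $\varphi$ is as in {\rm(\ref{eq:skew})} and $\xi\in k$, then the series
\[
\Theta(\xi)=\sum_{j\geq0}\tau^{-j-1}a(g^j(\xi))
\]
converges in $E$, and $\hhat_\varphi(\xi,\eta)=h(\eta+\Theta(\xi))$ for all $\eta\in\Kbar$.
\end{theorem}

Thus small points on the line $x=\xi$ are good algebraic approximations to $-\Theta(\xi)$. They are supplied by an analogue of Dirichlet's theorem.

\begin{lemma}
\label{DirichletLemma}
Let $\theta_1,\ldots,\theta_r\in\DD$ have coefficients in a perfect subfield $k_1$ of $k$, and let $n\geq0$. Then there is a nonzero $Q\in k_1\{\tau\}$ with $|Q|\leq q^{rn}$ and $|\{Q\theta_l\}|\leq q^{-n-1}$ for $1\leq l\leq r$.
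\end{lemma}

An exact approximation gives a point of height zero, so we also need an irrationality statement. For the map of Theorem~\ref{maintheorem} we have $\Theta(\xi)=\theta_\xi\,t$, where
\begin{equation}
\label{eq:thetaxi}
\theta_\xi=\sum_{j\geq0}\tau^{-j-1}g^j(\xi),\qquad g(x)=x^q-x.
\end{equation}
These series behave like real numbers with bounded partial quotients:

\begin{theorem}
\label{BadTheorem}
Let $\xi\in k$, and let $Q\in R$ be nonzero.
\begin{itemize}
\item[(a)] Either $\{Q\theta_\xi\}=0$ or $|\{Q\theta_\xi\}|\geq 1/(q|Q|)$.
\item[(b)] If $\xi,\xi^q,\ldots,\xi^{q^M}$ are linearly independent over $\FF_q$ and $|Q|\leq q^M$, then $\{Q\theta_\xi\}\neq0$.
\item[(c)] If $\xi\in\FF_{q^s}$, then $\{Q_0\theta_\xi\}=0$ for some $Q_0\in R$ with $|Q_0|=q^s$.
\end{itemize}
\end{theorem}

These three results are proved in \S\ref{SeriesSection}, together with the irrationality theorem needed for general $g$ (Theorem~\ref{HankelTheorem}).

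\begin{remark}
$\left.\right.$

(i) The space $E$ is an additive counterpart of the Banach space which Allcock and Vaaler \cite{AV} obtain by completing $\bar{\mathbb{Q}}^*$ modulo torsion. The element $\theta_\xi t=\sum_j(g^j(\xi)t)^{1/q^{j+1}}$ is a variant, with varying coefficients, of Abhyankar's solution $\sum_jt^{1/q^{j+1}}$ of the equation $y^q-y=t$ (see \cite{Abhyankar}). Our irrationality proofs use a twisted form of the Hankel determinants in Kronecker's rationality criterion.

(ii) We do not know whether some morphism over a global function field has points of positive canonical height and arbitrarily large degree $D$ with height at most $D^{-\alpha}$, for a fixed $\alpha>2$.
\end{remark}

\section{Proof of Theorem~\ref{maintheorem}}
\label{MainProofSection}

In this section we take the results of \S\ref{ToolsSection} for granted. We first work on one vertical line. For use in the appendix, we allow any perfect constant field containing $\FF_q$.

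\begin{proposition}
\label{FiberProp}
Let $K=k_0(t)$ with $\FF_q\subseteq k_0$, let $\varphi(x,y)=(x^q-x,\,y^q+tx)$, and let $\xi\in k$.
\begin{itemize}
\item[(a)] Suppose that $\xi,\xi^q,\ldots,\xi^{q^M}$ are linearly independent over $\FF_q$. Then there are $Q,S\in k_0(\xi)\{\tau\}$ with $|Q|=q^M$ such that every root $\eta$ of $Q(\eta)+S(t)=0$ satisfies $\hhat_\varphi(\xi,\eta)=q^{-2M-1}$.
\item[(b)] Let $\eta\in\Kbar$ satisfy $\hhat_\varphi(\xi,\eta)>0$, and put $\Delta=[k(t,\eta):k(t)]$. Then $\hhat_\varphi(\xi,\eta)\geq 1/(4q\Delta^2)$. If $\xi\in\FF_{q^s}$, then also $\hhat_\varphi(\xi,\eta)\geq1/(q^s\Delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\theta=\theta_\xi$. For $\eta\in\Kbar$ and nonzero $Q\in R$, put
\[
z_Q=Q(\eta)+[Q\theta](t)\ \in\ k(t,\eta).
\]
In $E$ we have
\begin{equation}
\label{eq:key}
Q\cdot(\eta+\theta t)=z_Q+\{Q\theta\}\,t.
\end{equation}
By Theorem~\ref{DistanceTheorem}, the left side has height $|Q|\,\hhat_\varphi(\xi,\eta)$. Since $h(t)=1$, the last term has height $|\{Q\theta\}|$.

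(a) Lemma~\ref{DirichletLemma} gives a nonzero $Q\in k_0(\xi)\{\tau\}$ with $|Q|\leq q^M$ and $|\{Q\theta\}|\leq q^{-M-1}$. By Theorem~\ref{BadTheorem}(a) and (b), we have $|\{Q\theta\}|\geq1/(q|Q|)$. Therefore $|Q|=q^M$ and $|\{Q\theta\}|=q^{-M-1}$. Put $S=[Q\theta]$. If $Q(\eta)+S(t)=0$, then $z_Q=0$, and (\ref{eq:key}) gives $q^M\hhat_\varphi(\xi,\eta)=q^{-M-1}$.

(b) Put $\hhat=\hhat_\varphi(\xi,\eta)$, and choose $M\geq0$ with $q^M<2\Delta\leq q^{M+1}$. By Lemma~\ref{DirichletLemma} there is a nonzero $Q\in R$ with $|Q|<2\Delta$ and $|\{Q\theta\}|\leq1/(2\Delta)$.

If $z_Q\notin k$, then (\ref{eq:H2}) and (\ref{eq:key}) give
\[
\frac1\Delta\ \leq\ h(z_Q)\ \leq\ 2\Delta\hhat+\frac1{2\Delta},
\]
so that $\hhat\geq1/(4\Delta^2)$. If $z_Q\in k$, then $z_Q$ is zero in $E$, and $|Q|\,\hhat=|\{Q\theta\}|$. This number is nonzero, so Theorem~\ref{BadTheorem}(a) gives $\hhat\geq1/(q|Q|^2)\geq1/(4q\Delta^2)$.

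If $\xi\in\FF_{q^s}$, apply (\ref{eq:key}) to the element $Q_0$ of Theorem~\ref{BadTheorem}(c). We get $h(z_{Q_0})=q^s\hhat>0$, and hence $q^s\hhat\geq1/\Delta$ by (\ref{eq:H2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Part (a) is a special case of Proposition~\ref{FiberProp}(a).

For the upper bound in (b), let $M\geq0$ be maximal with $(M+1)q^M\leq D$. The point in (a) has degree at most $D$. Since $D<(M+2)q^{M+1}$ and $M\leq\log_qD$,
\[
\varepsilon(D)\leq q^{-2M-1}\leq q\,\frac{(M+2)^2}{D^2}\leq q\,\frac{(2+\log_qD)^2}{D^2}.
\]

For the lower bound, let $P$ be non-preperiodic of degree at most $D$, so that $\hhat_\varphi(P)>0$. Since $(\log_2D)^2\leq32\sqrt D$, we are done whenever $\hhat_\varphi(P)\geq D^{-3/2}$.

On the line at infinity $\varphi$ is the $q$-power map, so there $\hhat_\varphi(P)=h(P)\geq1/D$. If $P=(\xi,\eta)$ with $\xi\notin k$, then $h(\varphi^n(P))\geq q^nh(\xi)$ by (\ref{eq:H1}), and so $\hhat_\varphi(P)\geq h(\xi)\geq1/D$.

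It remains to treat $P=(\xi,\eta)$ with $\xi$ algebraic, say of degree $s$, over $\FF_q$. With $\Delta$ as in Proposition~\ref{FiberProp}(b), we have $s\Delta\leq D$. If $q^s\leq\sqrt D$, that proposition gives $\hhat_\varphi(P)\geq D^{-3/2}$. Otherwise $s>\frac12\log_qD$, and it gives
\[
\hhat_\varphi(P)\geq\frac{s^2}{4qD^2}\geq\frac{(\log_qD)^2}{16qD^2}.\qedhere
\]
\end{proof}

\begin{example}
Let $q=2$ and $M=1$, and let $\omega^2+\omega+1=0$. For $\xi=\omega$ the construction yields the equation $\eta^2+\omega\eta=\omega t$. The orbit begins
\[
(\omega,\eta)\ \mapsto\ (1,\omega\eta)\ \mapsto\ (0,\eta)\ \mapsto\ (0,\eta^2)\ \mapsto\ \cdots.
\]
Since $h(\eta)=1/2$, we find directly that $\hhat_\varphi(\omega,\eta)=1/8$.
\end{example}

\section{Heights, twisted Laurent series, and Hankel determinants}
\label{SeriesSection}

\subsection{The canonical height as a distance}

\begin{proof}[Proof of Theorem~\ref{DistanceTheorem}]
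By (\ref{eq:H1}) and (\ref{eq:H2}), the function $h(z-z')$ is a translation-invariant metric on $\Kbar/k$. Since $\Kbar$ and $k$ are perfect, the ring $k\{\tau,\tau^{-1}\}$ acts on $\Kbar/k$. Any nonzero $Q$ in this ring satisfies $\tau^nQ\in R$ for some $n$, so (\ref{eq:H1}) gives $h(Qz)=|Q|\,h(z)$. Consequently
\[
h(Qz-Q'z')\leq|Q-Q'|\,h(z)+|Q'|\,h(z-z').
\]
As $k\{\tau,\tau^{-1}\}$ is dense in $\DD$, the action extends by continuity to an action of $\DD$ on $E$, and the identity $h(\theta z)=|\theta|\,h(z)$ persists.

The function $h(a(\cdot))$ is bounded on $k$, by the sum of the heights of the coefficients of $a$. Hence $\Theta(\xi)$ converges. Induction on $n$ shows that
\[
\varphi^n(\xi,\eta)=\Bigl(g^n(\xi),\ \tau^n\Bigl(\eta+\sum_{j<n}\tau^{-j-1}a(g^j(\xi))\Bigr)\Bigr).
\]
The first coordinate is constant, so
\[
q^{-n}h(\varphi^n(\xi,\eta))=h\Bigl(\eta+\sum_{j<n}\tau^{-j-1}a(g^j(\xi))\Bigr).
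\]
Now let $n\to\infty$.
\end{proof}

\subsection{Approximation in $\DD$}

Let $\theta\in\DD$ have fractional part $\{\theta\}=\sum_{n\geq0}\tau^{-n-1}c_n$, and let $Q=\sum_{i=0}^mb_i\tau^i\in R$. Since $Q[\theta]\in R$ and $b\,\tau^{-j-1}=\tau^{-j-1}b^{q^{j+1}}$ for $b\in k$, we have
\begin{equation}
\label{eq:rho}
\{Q\theta\}=\sum_{j\geq0}\tau^{-j-1}\rho_j,\qquad\rho_j=\sum_{i=0}^mb_i^{q^{j+1}}c_{i+j}.
\end{equation}
Taking $q^j$-th roots, we see that $\rho_j=0$ if and only if the vector $(b_0^q,\ldots,b_m^q)$ is orthogonal, for the standard bilinear form, to
\begin{equation}
\label{eq:vj}
v_j=\bigl(c_j^{q^{-j}},c_{j+1}^{q^{-j}},\ldots,c_{j+m}^{q^{-j}}\bigr)\in k^{m+1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{DirichletLemma}]
Take $m=rn$. The vanishing of $\rho_0,\ldots,\rho_{n-1}$ for each of $\theta_1,\ldots,\theta_r$ amounts to $rn$ homogeneous linear equations over $k_1$ in the $rn+1$ unknowns $b_i^q$. There is a nonzero solution in $k_1$, and $k_1$ is perfect.
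\end{proof}

\begin{proof}[Proof of Theorem~\ref{BadTheorem}]
Here $c_n=g^n(\xi)$, where $g$ is the operator $\tau-1$ on $k$. Let $|Q|=q^m$, and put $w_j=(c_0^{q^{-j}},\ldots,c_m^{q^{-j}})$. The vector $v_j$ is obtained from $w_0$ by applying $\tau^{-j}(\tau-1)^j=(1-\tau^{-1})^j$ to each coordinate. Thus
\[
v_j=\sum_{l=0}^j(-1)^l\binom jl w_l,
\]
and $v_0,\ldots,v_j$ span the same subspace $W_j\subseteq k^{m+1}$ as $w_0,\ldots,w_j$.

(a) Put $W_{-1}=0$. Then $W_{j+1}=kw_0+\tau^{-1}W_j$ for $j\geq-1$, where $\tau^{-1}$ acts on each coordinate. Hence the increasing sequence $(W_j)$ is constant from the first time two consecutive terms agree. For dimension reasons, $W_j=W_m$ for all $j\geq m$. If $|\{Q\theta_\xi\}|<q^{-m-1}$, then $\rho_0=\cdots=\rho_m=0$. So $(b_i^q)$ is orthogonal to $W_m$, hence to every $v_j$, and $\{Q\theta_\xi\}=0$.

(b) The elements $c_0,\ldots,c_m$ span the same $\FF_q$-vector space as $\xi,\xi^q,\ldots,\xi^{q^m}$, so they are linearly independent over $\FF_q$. Their Moore determinant $\det(c_i^{q^j})_{0\leq i,j\leq m}$ is therefore nonzero (\cite{Goss}, \S1.3). Up to sign, it is the $q^m$-th power of $\det(w_0,\ldots,w_m)$. Thus $W_m=k^{m+1}$, and $\rho_0,\ldots,\rho_m$ cannot all vanish.

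(c) Let $\sum_{i=0}^sb_iT^i\in\FF_q[T]$ be the characteristic polynomial of $g$ acting on $\FF_{q^s}$, and let $Q_0=\sum b_i\tau^i$. Then $\rho_j=\sum_ib_i\,g^{i+j}(\xi)=0$ for all $j$.
\end{proof}

\subsection{An irrationality theorem}

Now let $g\in k[x]$ be any polynomial of degree $q$ with $g'\neq0$. Let $\Pcal=k[x^{1/p^\infty}]$, and let $F$ be its field of fractions, the perfect closure of $k(x)$. An element of $\Pcal$ can be evaluated at points of $k$, and if nonzero it has a degree in $\ZZ[1/p]$. Substituting $g(x)$ for $x$ defines a $k$-algebra endomorphism $\sigma$ of $F$, which preserves $\Pcal$ and multiplies degrees by $q$.

\begin{lemma}
\label{SeparableLemma}
$\left.\right.$
\begin{itemize}
\item[(a)] If $b\in F$ and $\sigma b=b^q$, then $b\in k$.
\item[(b)] If $B\in\Pcal$ and $\sigma B$ is a polynomial in $x$ of degree at most $q$, then $B$ is a polynomial in $x$ of degree at most $1$.
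\end{itemize}
\end{lemma}

\begin{proof}
Each $b\in F\smallsetminus k$ can be written uniquely as $u^{p^{e}}$, with $e=e(b)\in\ZZ$, $u\in k(x)$ and $u'\neq0$. We have $e(b^q)>e(b)$. On the other hand $e(\sigma b)=e(b)$, because $(u\circ g)'\neq0$. This proves (a). In (b), if $B$ is nonconstant then $e(B)=e(\sigma B)\geq0$. So $B$ lies in $\Pcal\cap k(x)=k[x]$, and $q\deg B\leq q$.
\end{proof}

\begin{theorem}
\label{HankelTheorem}
Let $c\in\Pcal$ be nonconstant, and for $\xi\in k$ put
\[
\vartheta(\xi)=\sum_{n\geq0}\tau^{-n-1}c(g^n(\xi)).
\]
There is a constant $C$ with the following property. For every $M\geq0$, and for all $\xi\in k$ outside a set of at most $Cq^{2M}$ elements, we have $\{Q\vartheta(\xi)\}\neq0$ for every nonzero $Q\in R$ with $|Q|\leq q^M$.
\end{theorem}

\begin{proof}
Put $c_n=\sigma^nc$, and consider the twisted Hankel determinant
\[
H_M=\det\bigl(c_{i+j}^{q^{-j}}\bigr)_{0\leq i,j\leq M}\ \in\ \Pcal.
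\]
By (\ref{eq:rho}) and (\ref{eq:vj}), the conclusion holds for every $\xi$ with $H_M(\xi)\neq0$. Choose $m$ such that $c^{q^m}$ is a polynomial, of degree $d_0$ say. Then $H_M^{q^{M+m}}$ is a polynomial of degree at most $d_0\sum_{i=0}^Mq^{M+i}\leq d_0q^{2M+1}$. So it suffices to prove that $H_M\neq0$ for all $M$.

Suppose not, and let $M$ be minimal with $H_M=0$. Then $M\geq1$, because $H_0=c$. Consider the equations
\begin{equation}
\label{eq:Ej}
\sum_{i=0}^Mb_i^{q^j}c_{i+j}=0
\end{equation}
in unknowns $b_i\in F$. Each becomes linear after taking a $q^j$-th root. Since $H_{M-1}\neq0$, the equations with $0\leq j<M$ are independent and have a unique solution $(b_i)$ with $b_M=1$. Since $H_M=0$, this solution also satisfies the equation with $j=M$.

Now consider the shifted system
\[
\sum_{i=0}^M\beta_i^{q^j}c_{i+j+1}=0\quad(0\leq j<M),\qquad\beta_M=1.
\]
Its determinant is $\sigma H_{M-1}\neq0$, so it too has a unique solution. Applying $\sigma$ to (\ref{eq:Ej}) for $0\leq j<M$ shows that $(\sigma b_i)$ is a solution. The equations (\ref{eq:Ej}) for $1\leq j\leq M$ say that $(b_i^q)$ is a solution. Therefore $\sigma b_i=b_i^q$, and $b_i\in k$ by Lemma~\ref{SeparableLemma}(a).

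Equation (\ref{eq:Ej}) for $j=0$ now expresses $c_M$ as a $k$-linear combination of $c_0,\ldots,c_{M-1}$. This is impossible, since $\deg c_n=q^n\deg c$ is strictly increasing.
\end{proof}

\section{Lehmer's inequality as a criterion for isotriviality}
\label{IsotrivialitySection}

We turn to Theorem~\ref{IsotrivialityTheorem}, which reads as follows.

\begin{theorem*}
A Frobenius skew product $\varphi(x,y)=(g(x),y^q+a(x))$ over a function field $K$ satisfies Lehmer's inequality if and only if it is isotrivial. If it is not isotrivial, then there are $\delta>0$ and points $P_n$ of positive canonical height with $D(P_n)^{1+\delta}\,\hhat_\varphi(P_n)\to0$.
\end{theorem*}

\begin{proof}
Suppose first that $\gamma\varphi\gamma^{-1}$ is defined over $k$, where $\gamma\in\PGL_3(K')$ and $K'/K$ is finite. The canonical height of a morphism defined over $k$ is $h$, so $\hhat_\varphi=h\circ\gamma$. By (\ref{eq:H2}), Lehmer's inequality holds with $\kappa=1/[K':K]$.

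It remains to show that either $\varphi$ is isotrivial or the points $P_n$ exist.

\medskip

{\em Step 1: A basis for the coefficients of $a$.}
Let $\Lambda\subset Kk/k$ be the left $R$-module generated by the coefficients of $a$. It is torsion-free by (\ref{eq:H1}). Since $k$ is perfect, $R$ is a left and right principal ideal domain (\cite{Goss}, \S1.6), and a finitely generated torsion-free module over such a ring is free (\cite{Jacobson}, Chapter 3). Choose $e_1,\ldots,e_r\in Kk$ representing a basis of $\Lambda$.

We claim that $e_1,\ldots,e_r$ are linearly independent over $\DD$ in $E$. If not, then after reordering and scaling we have $\sum\lambda_le_l=0$, with $\lambda_l\in\DD$ and $\lambda_1=1$. Apply Lemma~\ref{DirichletLemma} to the $\lambda_l$. The element
\[
\sum_l[Q\lambda_l]\,e_l=-\sum_l\{Q\lambda_l\}\,e_l
\]
lies in $\Lambda$, and is nonzero because $[Q\lambda_1]=Q$. Its height is at least $1$ by (\ref{eq:H2}), and at most $q^{-n-1}\sum h(e_l)$. For large $n$ this is a contradiction.

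\medskip

{\em Step 2: The coordinates of $\Theta(\xi)$.}
Expanding the coefficients of $a$ in this basis gives
\[
a(x)=a_0(x)+\sum_{l=1}^r\sum_{m\geq0}A_{l,m}(x)\,e_l^{q^m},
\]
where $a_0$ and the $A_{l,m}$ lie in $k[x]$ and have degree at most $q$, and almost all $A_{l,m}$ are zero. Hence $\Theta(\xi)=\sum_l\theta_l(\xi)e_l$ for $\xi\in k$, where
\[
\theta_l(\xi)=\sum_{j,m\geq0}\tau^{-j-1}A_{l,m}(g^j(\xi))\,\tau^m
=\sum_{j,m\geq0}\tau^{m-j-1}A_{l,m}(g^j(\xi))^{q^{-m}}.
\]
Collecting the terms with $j-m=n\geq0$, we obtain
\begin{equation}
\label{eq:Gamma}
\{\theta_l(\xi)\}=\sum_{n\geq0}\tau^{-n-1}\Gamma_l(g^n(\xi)),\qquad
\Gamma_l=\sum_{m\geq0}(\sigma^mA_{l,m})^{q^{-m}}\in\Pcal.
\end{equation}

\medskip

{\em Step 3: If every $\Gamma_l$ is constant, then $\varphi$ is isotrivial.}
For $m\geq0$ put
\[
B_{l,m}=\sum_{i>m}(\sigma^{i-m-1}A_{l,i})^{q^{m-i}}\in\Pcal.
\]
Almost all of these vanish, and the definitions give
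\begin{equation}
\label{eq:B}
\sigma B_{l,0}=\Gamma_l-A_{l,0},\qquad\sigma B_{l,m}=B_{l,m-1}^q-A_{l,m}\quad(m\geq1).
\end{equation}
By Lemma~\ref{SeparableLemma}(b) and induction on $m$, each $B_{l,m}$ is a polynomial of degree at most $1$. Choose $\beta\in\Kbar$ with $\beta^q-\beta=\sum_l\Gamma_le_l$, and put
\[
b(x)=\beta+\sum_{l,m}B_{l,m}(x)\,e_l^{q^m}\ \in\ \Kbar[x].
\]
Then $\deg b\leq1$, and (\ref{eq:B}) gives $b(x)^q-b(g(x))=a(x)-a_0(x)$. In the affine coordinates $x$ and $Y=y+b(x)$, the map $\varphi$ therefore becomes $(x,Y)\mapsto(g(x),Y^q+a_0(x))$, which is defined over $k$.

\medskip

{\em Step 4: If some $\Gamma_l$ is nonconstant, then the points $P_n$ exist.}
Say $\Gamma_1$ is nonconstant. Choose a finite extension $k_1/k_0$ such that all $e_l$ lie in $Kk_1$ and all $A_{l,m}$ lie in $k_1[x]$. The constants $C_i$ below do not depend on $n$.

Let $n\geq1$, and apply Theorem~\ref{HankelTheorem} with $c=\Gamma_1$ and $M=rn$. At most $Cq^{2rn}$ values of $\xi$ are excluded, so we can choose an admissible $\xi$ in $\FF_{q^s}$ with $s\leq2rn+C_1$. The perfect field $k_2=k_1(\xi)$ has degree at most $C_2n$ over $k_0$, and it contains the coefficients of all the series $\theta_l=\theta_l(\xi)$.

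By Lemma~\ref{DirichletLemma} there is a nonzero $Q\in k_2\{\tau\}$ with $|Q|\leq q^{rn}$ and $|\{Q\theta_l\}|\leq q^{-n-1}$ for all $l$. By (\ref{eq:Gamma}) and the choice of $\xi$, we have $\{Q\theta_1\}\neq0$. Let $\eta$ be a root of
\[
Q(\eta)+\sum_l[Q\theta_l](e_l)=0,
\]
and put $P_n=(\xi,\eta)$. This equation has degree $|Q|$ over $Kk_2$, so $D(P_n)\leq C_2n|Q|$. By Theorem~\ref{DistanceTheorem},
\[
|Q|\,\hhat_\varphi(P_n)=h\Bigl(\sum_l\{Q\theta_l\}\,e_l\Bigr).
\]
The right side is positive by Step 1, and it is at most $C_3q^{-n}$. Hence for any $0<\delta<1/r$,
\[
0<D(P_n)^{1+\delta}\,\hhat_\varphi(P_n)\leq C_3(C_2n)^{1+\delta}q^{(\delta r-1)n},
\]
and the last expression tends to $0$.
\end{proof}

\appendix

\section{Dense orbits and the dynamical Lang conjecture}
\label{AppendixLang}

Lehmer's problem concerns the dependence of the height gap on the field. Its dependence on the map is the subject of Silverman's dynamical analogue of Lang's height conjecture (\cite{Silverman}, Conjecture 4.98; see \cite{Trends} for higher dimensions). The expectation is that a $K$-rational point with Zariski dense orbit has canonical height bounded below by a positive quantity which depends only on $K$, $N$, $d$ and the height of the map, and which grows with the latter. In characteristic $p$ there need not even be a positive lower bound depending only on $K$, $N$ and $d$. The reason is that the fields generated by the points of Proposition~\ref{FiberProp}(a) are again rational function fields.

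\begin{theorem}
Let $k$ be an algebraically closed field of characteristic $p$ which is not algebraic over $\FF_p$.
\begin{itemize}
\item[(a)] Over $K=k(t)$, the map $\varphi(x,y)=(x^q-x,\,y^q+tx)$ has points $P$ of arbitrarily large degree, with Zariski dense orbit, such that
\[
0<\hhat_\varphi(P)\leq\frac{1}{q\,D(P)^2}.
\]
\item[(b)] Over $K=k(s)$, there are polynomials $u\in k[s]$ of arbitrarily large degree such that $\varphi_u(x,y)=(x^q-x,\,y^q+u(s)x)$ has a $K$-rational point $P$, with Zariski dense orbit, satisfying
\[
0<\hhat_{\varphi_u}(P)\leq\frac1{q\deg u}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\xi\in k$ transcendental over $\FF_p$. Proposition~\ref{FiberProp}(a) applies for every $M$, and gives $Q,S\in R$. Let $G$ be the identity component of the reduced subgroup $\{(t,y):Q(y)+S(t)=0\}$ of $\GG_a^2$. It is a smooth connected unipotent group of dimension one over $k$, so it is isomorphic to $\GG_a$. Write an isomorphism as $s\mapsto(u(s),v(s))$. The projection of $G$ to the $t$-line is finite of degree at most $|Q|=q^M$. So setting $t=u(s)$ makes $k(s)=k(t,v(s))$ an extension of $k(t)$ of degree $\Delta=\deg u\leq q^M$.

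The point $P=(\xi,v(s))$ has degree $\Delta$ over $k(t)$, and
\[
\hhat_\varphi(P)=q^{-2M-1}\leq\frac1{q\Delta^2}.
\]
Proposition~\ref{FiberProp}(b) shows that $\Delta\geq q^M/2$, so the degrees are unbounded. Over $k(s)$ the map $\varphi$ is $\varphi_u$, the point $P$ is rational, and all heights are multiplied by $\Delta$. This gives the inequalities in (a) and (b).

Finally, write $\varphi^n(P)=(\xi_n,\eta_n)$. The $\xi_n\in k$ are distinct because $\xi$ is transcendental, and $h(\eta_n)\to\infty$ because $\hhat_\varphi(P)>0$. Let $\Phi\in\Kbar[x,y]$ be nonzero. For large $n$, the polynomial $\Phi(\xi_n,y)$ is nonzero and its coefficients have height bounded independently of $n$. The same is then true of its roots, so $\Phi(\xi_n,\eta_n)\neq0$ for large $n$. Thus the orbit of $P$ is Zariski dense.
\end{proof}

\end{document}
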